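\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\MET}{\mathcal M}
\newcommand{\EIN}{\mathcal E}
\newcommand{\PIN}{\mathcal P}
\DeclareMathOperator{\ric}{ric}
\DeclareMathOperator{\scal}{sc}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Ad}{Ad}

\title[Compactness of the set of invariant Einstein metrics]
{An elementary proof of the compactness of the set of invariant Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

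\begin{document}

\begin{abstract}
Consider a compact Lie group $G$ and a connected homogeneous space $M=G/H$ with
finite fundamental group. The groups may be disconnected, and the isotropy
representation is arbitrary. We give a short proof of the theorem of B\"ohm, Wang
and Ziller that the invariant Einstein metrics of volume $1$ on $M$ form a compact
set with finitely many path components.

Two elementary inequalities yield an explicit lower bound for the eigenvalues of
an invariant metric with positively pinched Ricci curvature. Bishop's volume
inequality then bounds the eigenvalues from above. The Palais--Smale condition for
the scalar curvature follows from the same bounds.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $G$ is a compact Lie group and $M=G/H$ is a connected homogeneous space
of dimension $n\ge1$. We denote by $\EIN_1$ the set of invariant Einstein metrics
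of volume $1$ on $M$. B\"ohm, Wang and Ziller \cite{BWZ} proved that, if
$\pi_1(M)$ is finite, then $\EIN_1$ has finitely many path components and each of
them is compact. Our aim is an elementary proof of this theorem in full generality
(Theorem~\ref{thm:main}).

We diagonalize an invariant metric $g$ with respect to a fixed normal metric. Let
$x_1\le\dots\le x_n$ be its eigenvalues and $r_1,\dots,r_n$ its Ricci curvatures
in the corresponding directions. We show that
\begin{equation}\tag{$*$}
r_1\le C\,\Bigl(\sum_{i=1}^n2^ir_i\Bigr)^{2}x_1 ,
\end{equation}
with an explicit constant $C$ that does not depend on $g$ or $H$. If $\ric(g)=g$,
then all $r_i$ are equal to $1$, and $(*)$ bounds $x_1$ from below. Bishop's
inequality bounds the product $x_1\cdots x_n$ from above, and compactness follows.

The proof in \cite{BWZ} goes through the Palais--Smale condition for the scalar
curvature and rests on the Cheeger--Colding theory; volume comparison already
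appears there. Graev \cite{Gr} gave a mostly algebraic proof for isotropy
representations with simple spectrum. He compactifies the space of metrics by a
Newton polytope, applies the Alekseevsky--Kimel'fel'd theorem at the boundary, and
outlines an induction which separates $\EIN_1$ from the flat boundary solutions.
Pediconi \cite{Pe} described diverging sequences of metrics with bounded curvature
by algebraic methods, which apply to Einstein metrics through the gap theorem of
\cite{BLS}. Both he and B\"ohm and Kerr \cite[Problem~9]{BK} left open the problem
of proving the Palais--Smale condition algebraically. Recently Krishnan, Wolff and
Zarei \cite{KWZ}, also using the gap theorem, obtained uniform estimates for
Einstein metrics on homogeneous torus bundles of submersion type.

The present proof needs no limit spaces, no gap or flatness theorem, and no
analysis of intermediate subalgebras. Besides linear algebra and basic Lie theory
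it uses three textbook facts, stated where they are needed: the formula for the
Ricci tensor of a homogeneous space, Bishop's inequality, and the finiteness of the
number of path components of a semialgebraic set.

In \S\ref{s:1} we fix the notation and write down the Ricci curvature. In
\S\ref{s:2} we show that the sum $\sum2^ir_i$ controls all structure constants,
and in \S\ref{s:3} we prove an inequality for commutators of matrices. In
\S\ref{s:4} we combine the two to obtain $(*)$ and the bounds for the metric. The
compactness theorem is deduced in \S\ref{s:5}, and the Palais--Smale condition in
\S\ref{s:6}.

\section{Invariant metrics and their Ricci curvature}\label{s:1}

We realize $G$ as a closed subgroup of a unitary group $U(N)$. On $\fu(N)\supset\fg$
we use the $\Ad$-invariant scalar product
\[
Q(X,Y)=-\tr(XY)=\sum_{a,b}X_{ab}\overline{Y_{ab}},\qquad |X|^2=Q(X,X).
\]
Let $d=\dim\fg$, and let $\fg=\fh+\fm$ be the $Q$-orthogonal decomposition. The
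cone $\MET$ of invariant metrics on $M$ is identified with the cone of
$\Ad(H)$-invariant scalar products on $\fm$. In particular, $Q$ defines an
invariant metric.

Given $g\in\MET$, choose a $Q$-orthonormal basis $e_1,\dots,e_n$ of $\fm$ such that
\[
g(e_i,e_j)=x_i\delta_{ij},\qquad 0<x_1\le\dots\le x_n .
\]
Add a $Q$-orthonormal basis $e_{n+1},\dots,e_d$ of $\fh$, and put
$x_{n+1}=\dots=x_d=0$. The ranges of indices will always be
\[
1\le i,j,k\le n,\qquad n<\alpha,\beta\le d,\qquad 1\le p,q,s\le d .
\]
The structure constants $c_{pqs}=Q([e_p,e_q],e_s)$ are skew-symmetric in all three
indices. Moreover,
\begin{equation}\label{eq:h}
c_{\alpha\beta k}=0,\qquad\text{and}\qquad c_{\alpha jk}=0\ \text{ if }\ x_j\ne x_k .
\end{equation}
The first equality holds because $\fh$ is a subalgebra. The second follows from
$0=g([e_\alpha,e_j],e_k)+g(e_j,[e_\alpha,e_k])=(x_k-x_j)c_{\alpha jk}$.

Let $B$ be the Killing form of $\fg$. Since $\fg$ is unimodular, the Ricci tensor
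is given by \cite[Corollary 7.38]{Be}:
\[
\ric(X,X)=-\frac12B(X,X)-\frac12\sum_j\bigl|[X,E_j]_{\fm}\bigr|_g^2
+\frac14\sum_{j,k}g\bigl([E_j,E_k]_{\fm},X\bigr)^2 ,
\]
where $X\in\fm$ and $E_j=e_j/\sqrt{x_j}$. (The action need not be effective: an
ideal of $\fg$ contained in $\fh$ commutes with $\fm$ and affects no term.) Put
\[
r_i=\ric(E_i,E_i),\qquad h_i=\sum_{\alpha,k}c_{\alpha ik}^2 .
\]
By \eqref{eq:h} we have $-B(e_i,e_i)=\sum_{p,q}c_{ipq}^2=2h_i+\sum_{j,k}c_{ijk}^2$.
Hence
\[
r_i=\frac{h_i}{x_i}+\sum_{j,k}c_{ijk}^2
\Bigl(\frac1{2x_i}-\frac{x_k}{2x_ix_j}+\frac{x_i}{4x_jx_k}\Bigr).
\]
Symmetrizing in $j$ and $k$, we get the well-known expression
(cf.~\cite[\S1]{WZ}, \cite[\S2]{Pe})
\begin{equation}\label{eq:ric}
r_i=\frac{h_i}{x_i}+\frac14\sum_{j,k}c_{ijk}^2\,
\frac{x_i^2-(x_j-x_k)^2}{x_ix_jx_k}.
\end{equation}

\section{Weighted scalar curvature}\label{s:2}

In the scalar curvature $\sum r_i$ the terms of \eqref{eq:ric} may cancel one
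another. To prevent this we use the \textbf{weighted scalar curvature}
\[
K=\sum_{i=1}^n2^i\,r_i .
\]
If $g$ has multiple eigenvalues, $K$ may depend on the basis; any choice will do.

\begin{lemma}\label{lem:K}
For every invariant metric,
\[
K\ \ge\ \sum_i\frac{h_i}{x_i}+\sum_{i<j<k}c_{ijk}^2\,\frac{x_k}{x_j^2}\ \ge\ 0 .
\]
\end{lemma}

\begin{proof}
Substitute \eqref{eq:ric} in $K$. The coefficient of $h_i/x_i$ is $2^i>1$. As
$c_{ijk}$ vanishes when two indices coincide, it remains to consider a triple
$i<j<k$. Write $x\le y\le z$ for $x_i,x_j,x_k$, and put
\[
u=y+z-x,\qquad v=z+x-y,\qquad w=x+y-z .
\]
Then $x^2-(y-z)^2=vw$, \ $y^2-(x-z)^2=uw$, \ $z^2-(x-y)^2=uv$. Thus the total
coefficient of $c_{ijk}^2$ in $K$ is
\[
\frac{2^i\,vw+2^j\,uw+2^k\,uv}{2xyz}.
\]
Since $v+w=2x$, \ $v-w=2(z-y)$ and $u-v=2(y-x)$, we have $|w|\le v\le u$. So the
numerator is at least $(2^k-2^j-2^i)uv\ge2uv$. Finally, $u\ge z$ and
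\[
\frac vx=1+\frac{z-y}x\ge1+\frac{z-y}y=\frac zy .
\]
Therefore the coefficient is at least $uv/(xyz)\ge z/y^2$.
\end{proof}

\begin{corollary}
For all indices $p,q,s$,
\begin{equation}\label{eq:c}
c_{pqs}^2\,\max(x_p,x_q,x_s)\le K\max(x_p,x_q)^2 .
\end{equation}
\end{corollary}

\begin{proof}
We may assume $c_{pqs}\ne0$. Let $x\le y\le z$ be the numbers $x_p,x_q,x_s$ in
increasing order. As $y\le\max(x_p,x_q)$, it is enough to show that
$c_{pqs}^2\,z\le Ky^2$. If no index exceeds $n$, this is contained in
Lemma~\ref{lem:K}. If exactly one does, then $c_{pqs}=\pm c_{\alpha jk}$ and
$y=z=x_j$ by \eqref{eq:h}, and Lemma~\ref{lem:K} gives
$c_{\alpha jk}^2\le h_j\le Kx_j$. Otherwise all three indices exceed $n$ by
\eqref{eq:h}, and $y=z=0$.
\end{proof}

\begin{remark}
The factorization by $u,v,w$ is the one behind Milnor's formulas for
three-dimensional unimodular groups \cite[\S4]{Mi}. The positivity of the Ricci
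curvature in a direction of the largest eigenvalue underlies B\"ohm's algebraic
proof of Bochner's theorem \cite[\S2]{Bo}. The weights $2^i$ let us use this
positivity in every triple at once.
\end{remark}

\section{Double commutators}\label{s:3}

The next lemma bounds a structure constant by double commutators, which are
quadratic in the structure constants.

\begin{lemma}\label{lem:comm}
For all $X,Y,Z\in\fu(N)$,
\[
Q([Y,X],Z)^2\le N^3\,\bigl|[X,[X,Y]]\bigr|\;\bigl|[Z,[Z,Y]]\bigr| .
\]
\end{lemma}

\begin{proof}
After a unitary conjugation, $Y=\sqrt{-1}\,\diag(y_1,\dots,y_N)$ with
$y_1\le\dots\le y_N$. Then $[Y,X]_{ab}=\sqrt{-1}\,(y_a-y_b)X_{ab}$, and the
Cauchy--Schwarz inequality gives
\[
Q([Y,X],Z)^2\le F(X)F(Z),\qquad\text{where}\quad
F(X)=\sum_{a,b}|y_a-y_b|\,|X_{ab}|^2 .
\]
Let $W=\sqrt{-1}\,\diag(1,2,\dots,N)$, so that $|W|^2\le N^3$. Since
$|y_a-y_b|\le(a-b)(y_a-y_b)$ for all $a,b$, we have
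\[
F(X)\le Q([W,X],[Y,X])=Q\bigl(W,[X,[Y,X]]\bigr)\le N^{3/2}\,\bigl|[X,[X,Y]]\bigr| .
\]
The same estimate holds for $Z$.
\end{proof}

\section{Metrics with pinched Ricci curvature}\label{s:4}

We can now prove the inequality $(*)$.

\begin{proposition}\label{prop:key}
Every invariant metric satisfies $r_1\le CK^2x_1$, where $C=N^3d^5$.
\end{proposition}

\begin{proof}
Let $j$ and $p$ be indices with $x_p\le x_j$. The coordinates of the double
commutator $[e_j,[e_j,e_p]]$ are
\[
Q\bigl([e_j,[e_j,e_p]],e_s\bigr)=\sum_qc_{jpq}\,c_{jqs}.
\]
Fix $q$ and $s$, and put $m=\max(x_j,x_q)>0$. By \eqref{eq:c},
\[
c_{jpq}^2\,m\le Kx_j^2,\qquad c_{jqs}^2\,m\le Km^2 .
\]
Multiplying, we find $|c_{jpq}c_{jqs}|\le Kx_j$. Thus each of the $d$ coordinates
has absolute value at most $dKx_j$, and
\[
\bigl|[e_j,[e_j,e_p]]\bigr|\le d^{3/2}Kx_j .
\]
Put $L=N^3d^3K^2$. Lemma~\ref{lem:comm} with $(Y,X,Z)=(e_p,e_j,e_k)$ now gives
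\begin{equation}\label{eq:L}
c_{pjk}^2\le L\,x_jx_k\qquad\text{whenever}\quad x_p\le\min(x_j,x_k).
\end{equation}
The condition on $x_p$ holds for all $j,k$ if $p=1$ or $p>n$. From \eqref{eq:L}
and \eqref{eq:h} we get $c_{\alpha1k}^2\le Lx_1^2$, so that $h_1\le(d-n)nLx_1^2$.
Dropping the negative terms in \eqref{eq:ric} and using \eqref{eq:L} with $p=1$,
we obtain
\[
r_1\le\frac{h_1}{x_1}+\frac{x_1}4\sum_{j,k}\frac{c_{1jk}^2}{x_jx_k}
\le\Bigl((d-n)n+\frac{n^2}4\Bigr)Lx_1\le d^2Lx_1 .\qedhere
\]
\end{proof}

\begin{example}
Let $G=SU(2)\subset U(2)$ and $H=\{e\}$, so that $c_{123}^2=2$. For the Berger
metrics $(x_1,x_2,x_3)=(t,1,1)$, \ $0<t\le1$, formula \eqref{eq:ric} gives $r_1=t$
and $r_2=r_3=2-t$. Here $K=24-10t$ stays bounded and $r_1=x_1$. So
Proposition~\ref{prop:key} gives the correct order of decay of $r_1$ under collapse.
\end{example}

For $0<\lambda\le\Lambda$ consider the set of metrics with pinched Ricci curvature
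\[
\PIN(\lambda,\Lambda)=\{g\in\MET:\ \lambda g\le\ric(g)\le\Lambda g\}.
\]
It is empty if $n=1$. We recall Bishop's inequality \cite[\S11.10]{BC}: a complete
connected Riemannian manifold of dimension $n\ge2$ with $\ric\ge\lambda g$, \
$\lambda>0$, has volume at most $\omega_n((n-1)/\lambda)^{n/2}$, where $\omega_n$
is the volume of the unit $n$-sphere.

\begin{theorem}\label{thm:pinch}
The set $\PIN(\lambda,\Lambda)$ is compact. The eigenvalues of every metric in it
satisfy
\[
x_1\ge\delta:=\frac{\lambda}{4^{n+1}C\Lambda^2},\qquad
x_n\le\Bigl(\frac{\omega_n}{\vol_Q(M)}\Bigr)^2
\Bigl(\frac{n-1}\lambda\Bigr)^n\delta^{1-n}.
\]
\end{theorem}

\begin{proof}
We have $r_1\ge\lambda$ and $0\le K\le2^{n+1}\Lambda$, so the first bound follows
from Proposition~\ref{prop:key}. The second follows from Bishop's inequality,
because
\[
\delta^{n-1}x_n\le x_1\cdots x_n=\bigl(\vol_g(M)/\vol_Q(M)\bigr)^2 .
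\]
The invariant scalar products whose eigenvalues lie between two given positive
numbers form a compact subset of $\MET$. Since $\ric(g)$ depends continuously on
$g$, the set $\PIN(\lambda,\Lambda)$ is closed in this subset.
\end{proof}

\begin{remark}
The lower bound depends on $H$ only through $n\le d$. For instance, it is the same
for all Aloff--Wallach spaces $SU(3)/S^1_{k,l}$. Our upper bound involves
$\vol_Q(M)$ and is not uniform in $H$; compare \cite{KWZ}.
\end{remark}

\section{First application}\label{s:5}

We come to the compactness theorem of B\"ohm, Wang and Ziller \cite{BWZ}, which is
the main subject of \cite{Gr}.

\begin{theorem}\label{thm:main}
Suppose that the Lie group $G$ is compact and that $M=G/H$ is connected and has
finite fundamental group. Then the set $\EIN_1$ of invariant Einstein metrics of
volume $1$ on $M$ is compact. It has at most finitely many path components, and
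each of them is compact.
\end{theorem}

\begin{proof}
Let $g\in\EIN_1$ and $\ric(g)=\lambda g$. We first check the classical fact that
$\lambda>0$. Otherwise $K=(2^{n+1}-2)\lambda\le0$, and by Lemma~\ref{lem:K} all
$h_i$ and $c_{ijk}$ vanish. This means that $\fm$ is central in $\fg$. Then the
identity component of $G$ is $\exp(\fm)H^0$, and the abelian group $\exp(\fm)$ is
transitive on the compact connected manifold $M$. So $M$ is a torus, which
contradicts the finiteness of $\pi_1(M)$.

The Ricci tensor does not change under scaling, so $\lambda g\in\PIN(1,1)$. Hence
$\EIN_1$ is the image of $\PIN(1,1)$ under the continuous map
\begin{equation}\label{eq:norm}
g\longmapsto\vol_g(M)^{-2/n}\,g .
\end{equation}
By Theorem~\ref{thm:pinch}, it is compact.

In a fixed basis of $\fm$, the entries of $\ric(g)$ and the square of $\vol_g(M)$
are rational functions of the entries of $g$. Therefore $\EIN_1$ is a real
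semialgebraic set. Any such set has finitely many connected components, and these
are path connected \cite[Theorems 2.4.4, 2.4.5 and Proposition 2.5.13]{BCR}. The
components are closed in $\EIN_1$, hence compact.
\end{proof}

\section{Second application}\label{s:6}

Theorem~\ref{thm:pinch} also covers almost Einstein metrics. Let $\scal(g)$ be the
scalar curvature of $g$ and $\ric^0(g)$ the traceless part of its Ricci tensor. Up
to sign, $\ric^0$ is the gradient of $\scal$ on the space of invariant metrics of
volume $1$. So the following statement is the Palais--Smale condition of
\cite[Theorem~A]{BWZ}.

\begin{theorem}\label{thm:PS}
Let $g_\nu$ be a sequence of invariant metrics of volume $1$ on $M$ such that
$\scal(g_\nu)\ge\varepsilon>0$ and $|\ric^0(g_\nu)|_{g_\nu}\to0$. Then a
subsequence converges to an invariant Einstein metric.
\end{theorem}

\begin{proof}
Put $\tilde g_\nu=\frac1n\scal(g_\nu)\,g_\nu$. The eigenvalues of the Ricci
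operator of $\tilde g_\nu$ differ from $1$ by at most
$n\varepsilon^{-1}|\ric^0(g_\nu)|_{g_\nu}$. Thus
$\tilde g_\nu\in\PIN(\frac12,2)$ for large $\nu$. By Theorem~\ref{thm:pinch}, a
subsequence converges to a metric $\tilde g\in\MET$, and $\ric(\tilde g)=\tilde g$
by continuity. It remains to apply the map \eqref{eq:norm}, which sends
$\tilde g_\nu$ to $g_\nu$.
\end{proof}

\begin{remark}
The exclusion of collapse (Proposition~\ref{prop:key}) is purely algebraic. In the
problem of \cite{Pe,BK} mentioned in the Introduction, the only non-algebraic step
that remains in our argument is the use of Bishop's inequality.
\end{remark}

\end{document}
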